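\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{{\rm AC\,}}
\newcommand{\BUC}{{\rm BUC\,}}
\newcommand{\Lip}{{\rm Lip\,}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[A fixed point proof of the optimal rate]
{A fixed point proof of the optimal rate in periodic homogenization of convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tran and Yu that convex, coercive, periodic Hamilton-Jacobi equations homogenize at the rate $O(\ep)$.
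The known proof cuts and reassembles minimizing curves by means of the Borsuk--Ulam theorem, and then iterates over dyadic scales.
We instead follow at most $n+1$ approximate characteristics of the cell problem, one after another, and choose the momentum by a single application of Brouwer's fixed point theorem.
The constant obtained is explicit.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling the homogenization problem.
Given $\ep>0$, denote by $u^\ep$ the viscosity solution of
\begin{equation}\label{C-ep}
\begin{cases}
u_t^\ep+H\left(\frac{x}{\ep},Du^\ep\right)=0 \qquad &\text{in } \R^n \times (0,\infty),\\
u^\ep(x,0)=g(x) \qquad &\text{on } \R^n.
\end{cases}
\end{equation}
The function $g$ is bounded and Lipschitz, and $H\in C(\R^n\times\R^n)$ is subject to the following conditions, in which $\T^n=\R^n/\Z^n$.
\begin{itemize}
\item[(H1)] $H(y+k,p)=H(y,p)$ for all $y,p\in\R^n$ and $k\in\Z^n$.
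\item[(H2)] $\min_{y\in\T^n}H(y,p)\to+\infty$ as $|p|\to\infty$.
\item[(H3)] $H(y,\cdot)$ is convex for every $y$.
\end{itemize}
We take the classical qualitative theory \cite{LPV,Ev,Tran} as known.
It associates with each $p\in\R^n$ exactly one number $\ol H(p)$ for which the cell problem
\begin{equation}\label{E-p}
H(y,p+Dv_p)=\ol H(p) \qquad \text{in } \T^n
\end{equation}
admits a viscosity solution $v_p\in\Lip(\T^n)$, called a corrector.
The function $\ol H$ is continuous, and as $\ep\to0$ the functions $u^\ep$ tend locally uniformly to the viscosity solution $u$ of
\begin{equation}\label{C}
\begin{cases}
u_t+\ol H(Du)=0 \qquad &\text{in } \R^n \times (0,\infty),\\
u(x,0)=g(x) \qquad &\text{on } \R^n.
\end{cases}
\end{equation}

The purpose of this note is to give a simpler proof of the main theorem of Tran and Yu \cite[Theorem 1.1]{TY}.
We state it with the constants that our argument produces.

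\begin{thm}\label{thm:main}
Suppose that {\rm (H1)--(H3)} hold and that $g\in\BUC(\R^n)\cap\Lip(\R^n)$. Put
\begin{gather*}
R=\|Dg\|_{L^\infty(\R^n)},\qquad M=\max_{y\in\T^n,\ |p|\leq R}H(y,p),\\
K=\max\left\{|p|\,:\,H(y,p)\leq M \text{ for some } y\in\T^n\right\}.
\end{gather*}
Then, for every $\ep>0$, the solutions of \eqref{C-ep} and \eqref{C} satisfy
\[
-\sqrt n\,K\ep\leq u^\ep-u\leq 2(n+1)\sqrt n\,K\ep \qquad \text{on } \R^n\times[0,\infty).
\]
In particular, $\|u^\ep-u\|_{L^\infty(\R^n\times[0,\infty))}\leq C\ep$ with $C$ determined by $H$, $\|Dg\|_{L^\infty(\R^n)}$, and $n$.
\end{thm}

\subsection{Brief history}
The main steps towards this theorem were the following.
\begin{enumerate}
\item Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\ep^{1/3})$ without assuming convexity.

\item Mitake, Tran, and Yu \cite{MTY} proved that $u^\ep\geq u-C\ep$ for convex $H$ in every dimension.
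Using backward characteristics of correctors, they also proved the matching upper bound in several cases, including $n=1$, positively homogeneous $H$ with $n=2$, and Hedlund's example.

\item Cooperman \cite{Cooperman} adapted a method of Alexander \cite{A} from first passage percolation, and obtained the bound $C\ep\log(C+\ep^{-1}t)$ in every dimension.

\item Tran and Yu \cite{TY} removed the logarithm by means of an argument of Burago \cite{Burago}.
Their approach underlies many later extensions, for instance \cite{NT,HJ,MNT,Park}.
\end{enumerate}

\subsection{The approach through stable norms}
Burago showed that a periodic Riemannian distance on $\R^n$ stays within a constant of its stable norm.
The counterpart in \cite{TY} concerns the least action $m(t,x,y)$ of a curve that joins $x$ to $y$ in time $t$, and reads
\[
|m(2t,0,2y)-2m(t,0,y)|\leq C \qquad \text{for } |y|\leq Ct.
\]
To prove the difficult half of this estimate, one cuts a minimizer into pieces and sorts them into two families with the same total duration and displacement.
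This is possible by a lemma that rests on the Borsuk--Ulam theorem (see also \cite{HR}).
The pieces are then translated and joined by connecting segments, and part of the curve is accelerated to make time for these segments.
Finally, the estimate is iterated over dyadic scales, and the large time average of $m$ is identified with the effective action.

\subsection{A fixed point approach}
We work with the momentum $p$ rather than with the endpoints of a curve.
A characteristic of $v_p$ has the action predicted by $p$ and $\ol H(p)$, up to a bounded error, however long it is followed.
The difficulty is to make it cover a prescribed displacement.
If the displacement were a continuous function of $p$, Brouwer's theorem would provide a suitable $p$.
However, even the correctors cannot in general be chosen continuously in $p$ (see \cite[Section 5]{MTY}).

Continuity can be restored by sharing the time.
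Triangulate the momentum space finely, and attach an approximate characteristic to each vertex.
For a given $p$, follow the curves attached to the vertices of its simplex, for times proportional to the barycentric coordinates of $p$.
The total displacement is now continuous in $p$.
Only $n+1$ curves are used, so the error stays bounded, however fine the triangulation is.

In this way the function $m$, its large time average, the cutting lemma, and the dyadic iteration all disappear.
Connecting segments and changes of speed are not needed either, since the Lipschitz bound on $u^\ep$ pays for the passage from one curve to the next.
Brouwer's theorem is the only fixed point or antipodal theorem involved.

Several ingredients are borrowed.
The lower bound is proved as in \cite{MTY}.
Characteristics of correctors are the calibrated curves of weak KAM theory \cite{Fathi}.
The closest precedent for our construction is \cite[Section 2.4]{MTY}, where explicit characteristics with a common momentum are concatenated in Hedlund's example.
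Combinations of boundedly many efficient increments also occur in \cite{A,Cooperman}, through Carath\'eodory's theorem.
Interpolating a discontinuous choice over a fine triangulation, and then applying Brouwer's theorem, is the device of Kakutani \cite{Kakutani}.
What we believe to be new is to interpolate through the \emph{durations} of characteristics with nearby momenta, and to deduce the rate from this.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains a reduction and the standard tools that we use.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and
\[
B=\{p\in\R^n\,:\,|p|\leq R\},\qquad \kappa=\sqrt n\,K.
\]
Observe that $R\leq K<\infty$.

\subsection{Simplifications}
Define
\begin{equation}\label{Phi}
\Phi(x,t)=\inf_{y\in\R^n}\,\max_{p\in B}\left\{g(y)+p\cdot(x-y)-t\ol H(p)\right\}.
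\end{equation}
We shall prove that
\begin{equation}\label{goal}
-\kappa\ep\leq u^\ep-\Phi\leq 2(n+1)\kappa\ep.
\end{equation}
This suffices: $\Phi$ does not depend on $\ep$, so letting $\ep\to0$ in \eqref{goal} shows that $\Phi=u$.
Replacing $g$, $u^\ep$, $\Phi$ by $\ep^{-1}g(\ep x)$, $\ep^{-1}u^\ep(\ep x,\ep t)$, $\ep^{-1}\Phi(\ep x,\ep t)$ preserves \eqref{Phi} and does not change $R$, $M$, $K$.
We therefore take $\ep=1$ and write $U=u^1$.
As $U=g=\Phi$ at $t=0$, only positive times need to be considered.

We next record the usual gradient bounds.
The solution $U$ is Lipschitz (see \cite[Chapter 1]{Tran}), and $g(x)-Mt$ is a subsolution.
By comparison, $U(\cdot,h)\geq g-Mh$, and then $U(\cdot,t+h)\geq U(\cdot,t)-Mh$ for all $t,h\geq0$.
Thus $H(x,DU)=-U_t\leq M$ almost everywhere, and so
\begin{equation}\label{lip}
|U(x,t)-U(x',t)|\leq K|x-x'|.
\end{equation}
For each $p\in B$, fix a corrector $v_p$.
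Testing \eqref{E-p} at a minimum point of $v_p$ gives $\ol H(p)\leq M$.
Hence $|p+Dv_p|\leq K$, and $|Dv_p|\leq 2K$.
Every point of $\R^n$ lies within $\sqrt n/2$ of $\Z^n$, so
\begin{equation}\label{osc}
\max v_p-\min v_p\leq\kappa.
\end{equation}

By these bounds, adding $(\max\{|p|-K,0\})^2$ to $H(y,p)$ affects neither the equation satisfied by $U$ nor those satisfied by the correctors $v_p$, $p\in B$.
We make this change, so that $H$ is superlinear in $p$, and we set
\[
L(y,q)=\sup_{p\in\R^n}\{p\cdot q-H(y,p)\}.
\]
The function $L$ is continuous, bounded below, and $\Z^n$-periodic in $y$.

\subsection{The optimal control formula}
We use the following classical fact (see \cite[Chapter 2]{Tran}, and also \cite{DSZ} for Hamiltonians that are merely continuous).
Let $H\in C(\T^n\times\R^n)$ be convex and uniformly superlinear in $p$, with Legendre transform $L$.
Let $W$ be a Lipschitz viscosity solution of $W_t+H(x,DW)=0$ in $\R^n\times(0,\infty)$ with bounded initial data.
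Then, for $x\in\R^n$, $r\geq0$, and $s>0$,
\begin{equation}\label{oc}
W(x,r+s)=\inf_{\substack{\eta\in\AC([0,s],\R^n)\\ \eta(s)=x}}
\left\{W(\eta(0),r)+\int_0^sL(\eta,\dot\eta)\,d\tau\right\},
\end{equation}
where $\AC$ stands for absolutely continuous.

\subsection{A topological lemma}
Both parts of the next lemma are well known.
Part (b) is a case of the variational inequality of Hartman and Stampacchia \cite{HS}.

\begin{lem}\label{lem:top}
The ball $B$ has the following properties.
\begin{itemize}
\item[(a)] Given a cover of $B$ by relatively open sets, there are continuous functions $\lambda_1,\ldots,\lambda_N:B\to[0,1]$ with sum $1$ such that each set $\{\lambda_i>0\}$ lies in a member of the cover, and at most $n+1$ of the $\lambda_i$ are positive at any one point.
\item[(b)] For every continuous map $e:B\to\R^n$, there is $p\in B$ with $p\cdot e(p)=R|e(p)|$.
\end{itemize}
\end{lem}

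\begin{proof}
For (a), triangulate $\R^n$ periodically into simplices of diameter less than half a Lebesgue number of the cover.
To each vertex corresponds a piecewise affine function that equals $1$ there and $0$ at the other vertices.
Take as $\lambda_i$ the finitely many of these functions that do not vanish identically on $B$.

For (b), let $\pi$ be the nearest point projection onto $B$.
By Brouwer's theorem, there is $p\in B$ with $p=\pi(p+e(p))$.
This means that $(p'-p)\cdot e(p)\leq0$ for all $p'\in B$.
Now maximize over $p'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first lemma contains all that we need from the cell problem.

\begin{lem}\label{lem:char}
Let $p\in B$ and $t,\delta>0$.
\begin{itemize}
\item[(a)] Every $\eta\in\AC([0,t],\R^n)$ satisfies
\[
\int_0^tL(\eta,\dot\eta)\,d\tau\geq p\cdot(\eta(t)-\eta(0))-t\ol H(p)-\kappa.
\]
\item[(b)] Some $\eta\in\AC([0,t],\R^n)$ satisfies, for all $s\in[0,t]$,
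\[
\int_0^sL(\eta,\dot\eta)\,d\tau\leq p\cdot(\eta(s)-\eta(0))-s\ol H(p)+\kappa+\delta.
\]
\end{itemize}
\end{lem}

\begin{proof}
For a curve $\eta$ and $0\leq a\leq b\leq t$, put
\[
E(a,b)=\int_a^b\left(L(\eta,\dot\eta)-p\cdot\dot\eta+\ol H(p)\right)d\tau-v_p(\eta(b))+v_p(\eta(a)).
\]
Apply \eqref{oc} to $W(y,s)=v_p(y)-s\ol H(p)$, which solves the equation with Hamiltonian $H(y,p+\cdot)$ and Lagrangian $L(y,q)-p\cdot q$.
It shows that $E(a,b)\geq0$ for every curve, and that $E(0,t)\leq\delta$ for some curve.
For the latter curve,
\[
E(0,s)=E(0,t)-E(s,t)\leq\delta \qquad \text{for all } s\in[0,t].
\]
Both claims now follow from \eqref{osc}.
\end{proof}

By periodicity, the curve in (b) can be used from any starting point.

\begin{lem}\label{lem:step}
Let $p\in B$ and $t,\delta>0$.
There is a continuous curve $\xi_p:[0,t]\to\R^n$ with $\xi_p(0)=0$ such that, for all $z\in\R^n$, $r\geq0$, and $s\in[0,t]$,
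\begin{equation}\label{step}
U(z+\xi_p(s),r+s)-U(z,r)\leq p\cdot\xi_p(s)-s\ol H(p)+2\kappa+\delta.
\end{equation}
\end{lem}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:char}(b), and let $\xi_p=\eta-\eta(0)$.
Given $z$, choose $k\in\Z^n$ with $|\eta(0)+k-z|\leq\sqrt n/2$.
By \eqref{oc} and the periodicity of $L$,
\[
U(\eta(s)+k,r+s)-U(\eta(0)+k,r)\leq\int_0^sL(\eta,\dot\eta)\,d\tau
\leq p\cdot\xi_p(s)-s\ol H(p)+\kappa+\delta.
\]
The points $\eta(s)+k$ and $\eta(0)+k$ lie within $\sqrt n/2$ of $z+\xi_p(s)$ and $z$, respectively.
By \eqref{lip}, each of these two replacements costs at most $\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\R^n$ and $t>0$.
We have to prove \eqref{goal} at $(x,t)$ for $\ep=1$.

For the lower bound, let $\eta\in\AC([0,t],\R^n)$ join a point $y$ to $x$.
Since Lemma \ref{lem:char}(a) holds for every $p\in B$,
\[
g(y)+\int_0^tL(\eta,\dot\eta)\,d\tau\geq\max_{p\in B}\left\{g(y)+p\cdot(x-y)-t\ol H(p)\right\}-\kappa\geq\Phi(x,t)-\kappa.
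\]
By \eqref{oc}, $U(x,t)\geq\Phi(x,t)-\kappa$.

For the upper bound, fix $\delta>0$ and $y\in\R^n$.

\medskip

\noindent{\bf Step 1.} \emph{A continuous displacement.}
For each $p\in B$, choose a curve $\xi_p$ as in Lemma \ref{lem:step}, and let
\[
O_p=\left\{p'\in B\,:\,|p-p'|\max_{[0,t]}|\xi_p|+t\,|\ol H(p)-\ol H(p')|<\delta\right\}.
\]
As $\ol H$ is continuous, $O_p$ is a relatively open neighborhood of $p$.
Lemma \ref{lem:top}(a), applied to this cover, gives functions $\lambda_1,\ldots,\lambda_N$ and points $p_1,\ldots,p_N\in B$ with $\{\lambda_i>0\}\subset O_{p_i}$.
Write $\xi_i=\xi_{p_i}$.
By \eqref{step} and the definition of $O_{p_i}$, whenever $\lambda_i(p)>0$,
\begin{equation}\label{step2}
U(z+\xi_i(s),r+s)-U(z,r)\leq p\cdot\xi_i(s)-s\ol H(p)+2(\kappa+\delta)
\end{equation}
for all $z\in\R^n$, $r\geq0$, and $s\in[0,t]$.
Define the continuous map
\[
F:B\to\R^n,\qquad F(p)=\sum_{i=1}^N\xi_i\big(t\lambda_i(p)\big).
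\]

\medskip

\noindent{\bf Step 2.} \emph{Sharing the time.}
Let $p\in B$.
Starting from $(z,r)=(x-F(p),0)$, apply \eqref{step2} with $s=t\lambda_i(p)$ for each index $i$ such that $\lambda_i(p)>0$, each time continuing from the point $(z+\xi_i(s),r+s)$ just reached.
There are at most $n+1$ such indices.
Their durations add up to $t$.
Their displacements add up to $F(p)$, because the remaining indices contribute $\xi_i(0)=0$.
We thus end at $(x,t)$, and summing the inequalities gives
\begin{equation}\label{chain}
U(x,t)\leq g(x-F(p))+p\cdot F(p)-t\ol H(p)+2(n+1)(\kappa+\delta).
\end{equation}

\medskip

\noindent{\bf Step 3.} \emph{Choice of the momentum.}
Apply Lemma \ref{lem:top}(b) to $e(p)=x-y-F(p)$.
At the resulting point $p\in B$,
\[
g(x-F(p))\leq g(y)+R|e(p)|=g(y)+p\cdot(x-y-F(p)).
\]
When this is inserted in \eqref{chain}, the terms containing $F(p)$ cancel, and we are left with
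\[
U(x,t)\leq g(y)+p\cdot(x-y)-t\ol H(p)+2(n+1)(\kappa+\delta).
\]
Bound the right side by its maximum over $p\in B$, take the infimum over $y$, and let $\delta\to0$.
The result is $U(x,t)\leq\Phi(x,t)+2(n+1)\kappa$, which establishes \eqref{goal} and the theorem.
\end{proof}

\begin{rem}
The order $\ep$ cannot be improved, as is shown by the one-dimensional example in \cite[Proposition 4.3]{MTY}.
\end{rem}

\begin{rem}
The qualitative convergence $u^\ep\to u$ served only to identify $\Phi$ with $u$.
One may use the Hopf--Lax formula instead.
Indeed, $\ol H$ is convex, and if $\ol L$ denotes its Legendre transform, convex duality gives
\[
\max_{p\in B}\left\{p\cdot z-t\ol H(p)\right\}=\inf_{z'\in\R^n}\left\{t\ol L(z'/t)+R|z-z'|\right\} \qquad \text{for } t>0.
\]
Since $g$ is $R$-Lipschitz, it follows that $\Phi(x,t)=\inf_{z'}\{g(x-z')+t\ol L(z'/t)\}=u(x,t)$.
With this variant, the argument above also proves the convergence itself.
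\end{rem}

\begin{thebibliography}{99}

\bibitem{A}
K. S. Alexander,
\emph{Approximation of subadditive functions and convergence rates in limiting-shape results},
Ann. Probab. 25 (1997), 30--55.

\bibitem{Burago}
D. Burago,
\emph{Periodic metrics},
Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{CDI}
I. Capuzzo-Dolcetta, H. Ishii,
\emph{On the rate of convergence in homogenization of Hamilton-Jacobi equations},
Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{Cooperman}
W. Cooperman,
\emph{A near-optimal rate of periodic homogenization for convex Hamilton-Jacobi equations},
Arch. Ration. Mech. Anal. 245 (2022), 809--817.

\bibitem{DSZ}
A. Davini, A. Siconolfi, M. Zavidovique,
\emph{Random Lax--Oleinik semigroups for Hamilton--Jacobi systems},
J. Math. Pures Appl. 120 (2018), 294--333.

\bibitem{Ev}
L. C. Evans,
\emph{Periodic homogenisation of certain fully nonlinear partial differential equations},
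Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{Fathi}
A. Fathi,
\emph{Weak KAM Theorem in Lagrangian Dynamics},
lecture notes.

\bibitem{HJ}
Y. Han, J. Jang,
\emph{Rate of convergence in periodic homogenization for convex Hamilton-Jacobi equations with multiscales},
arXiv:2303.05738.

\bibitem{HS}
P. Hartman, G. Stampacchia,
\emph{On some non-linear elliptic differential-functional equations},
Acta Math. 115 (1966), 271--310.

\bibitem{HR}
C. R. Hobby, J. R. Rice,
\emph{A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Kakutani}
S. Kakutani,
\emph{A generalization of Brouwer's fixed point theorem},
Duke Math. J. 8 (1941), 457--459.

\bibitem{LPV}
P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan,
\emph{Homogenization of Hamilton-Jacobi equations},
unpublished manuscript (1987).

\bibitem{MNT}
H. Mitake, P. Ni, H. V. Tran,
\emph{Quantitative homogenization of convex Hamilton-Jacobi equations with $u/\ep$-periodic Hamiltonians},
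arXiv:2507.00663.

\bibitem{MTY}
H. Mitake, H. V. Tran, Y. Yu,
\emph{Rate of convergence in periodic homogenization of Hamilton-Jacobi equations: the convex setting},
Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{NT}
H. Nguyen-Tien,
\emph{Optimal convergence rate for homogenization of convex Hamilton-Jacobi equations in the periodic spatial-temporal environment},
arXiv:2212.14782.

\bibitem{Park}
S. Park,
\emph{Optimal convergence rate for periodic homogenization of rearrangement-invariant convex Hamilton--Jacobi equations in infinite dimensions},
arXiv:2608.11449.

\bibitem{Tran}
H. V. Tran,
\emph{Hamilton--Jacobi Equations: Theory and Applications},
Graduate Studies in Mathematics 213, American Mathematical Society, 2021.

\bibitem{TY}
H. V. Tran, Y. Yu,
\emph{Optimal convergence rate for periodic homogenization of convex Hamilton-Jacobi equations},
arXiv:2112.06896.

\end{thebibliography}

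\end{document}
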